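\documentclass[a4paper]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\CL}{\mathsf{C_{=}L}}
\newcommand{\ov}[1]{\overline{#1}}
\begin{document}
\title{Logspace computations in graph products\\ over varying graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diekert and Kausch proved that a graph product over a fixed graph inherits logspace algorithms for the word, geodesic, and conjugacy problem from its node groups. We make the graph part of the input. For triangle-free graphs all three problems remain in logspace. For graphs with clique number $\omega$ they can be solved in space $\Oh(\omega\log n\log\log n)$, and for arbitrary graphs they are in $\AC^1$. The earlier uniform algorithms give space $\Oh(\log^2 n)$ and $\TC^1$. A logspace algorithm for all graphs would put $\NL$ into logspace.
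\end{abstract}

\section{Introduction}
{\noindent\bf Background.} Let $(L,I)$ be a finite graph with a finitely generated group $G_\alpha$ at each node $\alpha$. The \emph{graph product} $G$ arises from the free product of the $G_\alpha$ by letting adjacent node groups commute. The node groups $\Z$ and $\Z/2\Z$ give the right-angled Artin and Coxeter groups. We study three problems.
\begin{enumerate}
\item {\bf Word problem}. Decide whether a word represents $1\in G$.
\item {\bf Geodesic problem}. Given a word, find a shortest word for the same element or, in the stronger version, its shortlex normal form.
\item {\bf Conjugacy problem}. Decide whether two words are conjugate in $G$.
\end{enumerate}
The main theorem of Diekert and Kausch \cite{DK} says that logspace solvability of each problem passes from the node groups to $G$. Kausch \cite{Kau} refined this to $\AC^0$-reductions to the node groups and the word problem of a free group. In both results the graph is a constant. The proofs remove one node at a time, and every node costs another $\Oh(\log n)$ bits of memory.

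In the \emph{uniform} problems the graph and the node groups belong to the input. Kausch \cite{Kau} showed that the uniform word problem is $\NL$-hard. Using a linear representation, he placed it in the counting class $\CL$ with an oracle for the node groups, and he reduced the other two problems to it. Lohrey, Stober, and Wei{\ss} \cite{LSW} extended this work to words with binary exponents. For node groups with logspace algorithms these results give $\TC^1$ and hence space $\Oh(\log^2n)$. We know of no better space bound, even for triangle-free graphs. Recall that
\[
\text{logspace}\subseteq\NL\subseteq\AC^1\subseteq\TC^1\subseteq\mathsf{DSPACE}(\log^2n).
\]
The class $\CL$ also lies between $\NL$ and $\TC^1$. No inclusion between $\CL$ and $\AC^1$ is known.

\medskip
{\noindent\bf Results.} Let $n$ be the input length and $\omega$ the size of a largest clique in $(L,I)$.

\begin{theorem}\label{thm:main}
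Let $\cC$ be a family of groups whose word problem (resp.\ geodesic problem, resp.\ conjugacy problem) is in logspace. The corresponding uniform problem for graph products of groups from $\cC$ can be solved
\begin{enumerate}
\item[(a)] in logspace, if the graph is triangle-free;
\item[(b)] in deterministic space $\Oh(\omega\log n\log\log n)$, for every graph;
\item[(c)] in $\AC^1$, for every graph.
\end{enumerate}
\end{theorem}

Part (a) gives the conclusion of \cite{DK} with a single machine for all triangle-free graphs. Part (b) yields a dichotomy. If a class of graphs is closed under subgraphs, then either it contains all graphs and the word problem is $\NL$-hard (Remark~\ref{rem:hard}), or its clique number is bounded and space $\Oh(\log n\log\log n)$ suffices. The depth in (c) cannot be lowered without doing the same for directed reachability. We do not prove logspace for fixed $\omega\geq3$, nor $\NL$ for all graphs.

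The main work is the word problem of right-angled Coxeter groups. For (a) we collapse a square complex onto a graph. Such collapses are known to exist when hyperplanes are compact, see Hagen and Touikan \cite{HT}. What we add is a rule which keeps paths polynomially long and can be executed without a stack. For (b) we use the tree-like geometry of the star metric, due to Kim and Koberda \cite{KK} and, for contact graphs, to Hagen \cite{Hag}. We combine it with a variant of the girth-doubling homology covers (see \cite{AGS}), layering partitions \cite{CD}, and low-diameter decompositions \cite{LS,MPX}. The geometric facts are proved below. The passage from the word problem to the other two problems follows the plan of \cite{DK,Kau}.

\section{Notation}
{\noindent\bf Groups.} Every group in $\cC$ has a name. This is a string which lists an ordered generating set that is closed under inversion and does not contain $1$. A problem is in logspace for $\cC$ if one logspace machine solves it, given the name and the input words. Finitely many groups with logspace algorithms form such a family. As in \cite{DK}, the generators of $G$ are ordered by their nodes first.

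Nodes $\alpha,\beta$ are \emph{independent} if $(\alpha,\beta)\in I$, and \emph{dependent} otherwise. So every node depends on itself. Let $\lk(\alpha)$ be the set of neighbors of $\alpha$, and $\st(\alpha)=\lk(\alpha)\cup\{\alpha\}$ its \emph{star}. For $A\subseteq L$ let $G_A$ be the subgroup generated by the $G_\alpha$ with $\alpha\in A$. Erasing all other letters is a retraction onto $G_A$ which maps $G_B$ into $G_{A\cap B}$. We write $S_\alpha=G_{\st(\alpha)}$ and denote the retraction onto it by $\pi_\alpha$.

\smallskip
{\noindent\bf Words.} A \emph{letter} is a non-trivial element of a node group, stored as a word over its generators. For $w=a_1\cdots a_m$ we let $g_t=a_1\cdots a_t\in G$ and $\ov w=a_m^{-1}\cdots a_1^{-1}$. The number of letters from $G_\alpha$ is $|w|_\alpha$. A \emph{swap} exchanges adjacent letters of independent nodes, and $u\equiv v$ means that $u$ and $v$ differ by swaps. A \emph{merge} replaces two adjacent letters of one node by their product, or deletes them if the product is $1$. A word is \emph{reduced} if no sequence of swaps makes a merge possible. By Green's theorem \cite{Gre}, two reduced words are equal in $G$ if and only if they differ by swaps.

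Draw an arc from position $s$ to position $t$ if $s<t$ and their nodes are dependent. Reachability in this \emph{dependence graph} is a partial order $\preceq$. The factorizations $w\equiv pq$ correspond to its downward closed sets \cite{DR}. A shortest path has at most $2\omega$ vertices, since the nodes at its odd places are pairwise independent.

\smallskip
{\noindent\bf Complexity.} Circuits are logspace-uniform, and $\AC^1$ means polynomial size, unbounded fan-in, and depth $\Oh(\log n)$. We use the following results.
\begin{itemize}
\item Undirected reachability is in logspace \cite{Rei}. Distances up to $k\geq2$ in a directed graph can be computed in space $\Oh(\log k\log n)$ \cite{Sav}. Hence $\preceq$ is computable in space $\Oh(\log(2\omega)\log n)$. It is also computable in $\AC^1$.
\item Fix $\varepsilon>0$. From $r+\Oh(\chi)$ random bits one can compute, in space $\Oh(r+\chi)$, a list of $\chi$ strings in $\{0,1\}^r$ which misses any given set of density at least $\varepsilon$ with probability $2^{-\Omega(\chi)}$ \cite{AKS}.
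\item The word problem of the free group on $x,y$ is in logspace \cite{LZ}. The embedding $x_i\mapsto x^iyx^{-i}$ extends this to bases which are part of the input. It also extends to free products of copies of $\Z/2\Z$: there $a_1a_2a_3\cdots$ is trivial if and only if $a_1a_2^{-1}a_3\cdots$ is trivial in the free group.
\end{itemize}

{\noindent\bf Walls.} A \emph{wall} is a pair $(\alpha,gS_\alpha)$. The wall of a position $t$ with node $\alpha$ is $(\alpha,g_{t-1}S_\alpha)=(\alpha,g_tS_\alpha)$. For a wall $H$, let $\val_H(w)$ be the product, from left to right, of the letters of $w$ with wall $H$. Positions are grouped in this way in \cite{Kau,LSW}, too.

\begin{lemma}\label{lem:wall}
Swaps and merges preserve the walls of letters, and $\val_H(w)$ depends only on the element $w\in G$. In a reduced word, different positions have different walls.
\end{lemma}
\begin{proof}
A letter of $G_\alpha$ is swapped only with elements of $S_\alpha$, and merged letters have the same wall. With Green's theorem this gives the first statement. Suppose that two $\alpha$-positions of a reduced word have the same wall. The factor between them is reduced and lies in $S_\alpha$, so it uses only nodes of $\st(\alpha)$. Then a merge is possible after swaps, a contradiction.\qed
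\end{proof}

\section{Word problem in right-angled Coxeter groups}
In this section all node groups are $\Z/2\Z$, except in Lemma~\ref{lem:prefix}. We write $W$ for $G$ and identify nodes with letters. The input is a graph and a word $w=a_1\cdots a_m$.

\begin{theorem}\label{thm:cox}
The uniform word problem of right-angled Coxeter groups satisfies the bounds (a), (b), and (c) of Theorem~\ref{thm:main}.
\end{theorem}

Both space bounds start with the normal subgroup
\[
N_0=\bigcap_{a\in L}\ker\pi_a .
\]
Since $S_a=\langle a\rangle\times W_{\lk(a)}$, membership in $N_0$ reduces to counting modulo $2$ and to the word problems of the links. Links have clique number less than $\omega$.

\subsection{Triangle-free graphs}
Here the links have no edges, so equality in $W/N_0$ is decidable in logspace. We read $w$ as a path in the Cayley graph of $W/N_0$, whose edges $\{x,xa\}$ are labeled by $a\in L$. For $(a,b)\in I$ each vertex $x$ lies on the \emph{square} $x,xa,xab,xb$. Its corners are distinct because $N_0\cap S_a=1$.

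For all positions $s,t$ with $(a_s,a_t)\in I$, take the square with labels $a_s,a_t$ at the vertex $g_s\pi_{a_s}(g_s^{-1}g_t)$. Let $\cQ$ be the set of these squares. Let $E$ consist of their sides and the edges of the path $w$. Define a graph $F$ with vertex set $E$, in which every square of $\cQ$ joins each of its two pairs of opposite sides. All of this is computable in logspace.

\begin{lemma}\label{lem:forest}
The graph $F$ is a forest. If $w=1$, then the path $w$ can be contracted by removing backtracks and by moving across squares of $\cQ$.
\end{lemma}
\begin{proof}
Consider a cycle in $F$ through edges labeled $a$. Let $b_1,\dots,b_k\in\lk(a)$ be the other labels of its squares. An edge and a second label determine the square, so $b_i\neq b_{i+1}$. Since $\lk(a)$ has no edges, $b_1\cdots b_k$ is reduced. But this element lies in $N_0\langle a\rangle$, and applying $\pi_a$ puts it into $\langle a\rangle$. This is impossible.

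Now transform $w=1$ into the empty word. A merge removes a backtrack. Suppose a swap exchanges $a$ and $b$ after a prefix $z$, and these letters come from positions $s$ and $t$ of $w$. By Lemma~\ref{lem:wall} we have $z\in g_sS_a\cap g_tS_b$. Hence
\[
g_s\pi_a(g_s^{-1}g_t)=z\,\pi_a(z^{-1}g_t)\in zW_{\st(a)\cap\st(b)}=z\langle a,b\rangle .
\]
So the swap moves across a square of $\cQ$.\qed
\end{proof}

Root each tree of $F$ at its first element. Let $\sigma(e)$ be the size of the subtree rooted at $e$. In each pair of opposite sides of a square of $\cQ$, one side is the child of the other. Thus a square has two \emph{child sides} and two \emph{parent sides}, and every edge is a child side of at most one square. In each square, call the child side with the smaller value of $\sigma$ \emph{light}. Ties are broken by the label. The other child side is then not light in any square.

\smallskip
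{\noindent\bf Rewriting rule.} Replace a light edge by the path along the other three sides of its square.
\smallskip

The rule produces an edge which is not light and two parent sides. Both parent sides have a larger value of $\sigma$ than the replaced edge, so the rewriting of a path $p$ terminates. We orient the edges arbitrarily and read the result $\Phi(p)$ in the free group on the edges which are not light.

\begin{lemma}\label{lem:phi}
We have $w=1$ in $W$ if and only if $\Phi(w)=1$. The word $\Phi(w)$ is computable in logspace.
\end{lemma}
\begin{proof}
The map $\Phi$ respects concatenation and reversal, and it sends the boundary of each square of $\cQ$ to $1$. So $w=1$ implies $\Phi(w)=1$ by Lemma~\ref{lem:forest}. The converse holds because neither the rule nor free cancellation changes the element of $W$ spelled by a path.

To print $\Phi(w)$ we traverse, for each edge $e_0$ of $w$, its derivation tree from left to right. An edge which is not light is printed at once. So the recursion stack is a sequence $e_0,\dots,e_k$ in which $e_{i+1}$ is a parent side of the square with light side $e_i$. We encode this stack by $e_k$ and one number.

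For a child $c$ of $e$ in $F$, let $o(c)=1+\sum_{c'}\sigma(c')$, where $c'$ runs over the earlier children of $e$. The intervals $[o(c),o(c)+\sigma(c))$ partition $[1,\sigma(e))$. Let $c_i$ be the child side opposite to $e_{i+1}$ in the square of $e_i$. Define
\[
r_0=0,\qquad r_{i+1}=o(c_i)+r_i .
\]
Since $e_i$ is light, $\sigma(e_i)\leq\sigma(c_i)$. By induction, $r_i<\sigma(e_i)$ and $r_{i+1}$ lies in the interval of $c_i$. In particular, $r_k=0$ only for $k=0$. From $(e_{i+1},r_{i+1})$ we recover $c_i$, then its square, and then $e_i$ and $r_i$. The direction of $e_{i+1}$ determines that of $e_i$. Thus pushing and popping need only $\Oh(\log n)$ bits. Parents and subtree sizes are computed by undirected reachability.\qed
\end{proof}

This proves part (a) of Theorem~\ref{thm:cox}.

\subsection{Circuits of logarithmic depth}
Let $u,v$ be words in any graph product. The \emph{partner} of the $i$-th $\alpha$-position of $u$ is the $i$-th $\alpha$-position of $v$. An $\alpha$-position $x$ of $u$ is \emph{bad} if it has no partner, if its partner $x'$ carries a different letter, or if for some $\beta$ depending on $\alpha$ the numbers of $\beta$-positions before $x$ and before $x'$ differ.

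\begin{lemma}\label{lem:prefix}
The positions $x$ of $u$ with no bad position $y\preceq x$ form, up to swaps, a common prefix of $u$ and $v$ which contains every other common prefix.
\end{lemma}
\begin{proof}
A common prefix is downward closed in both words, so none of its positions is bad. Conversely, the set in the statement is downward closed. For $x$ in this set, taking partners is a bijection from the earlier positions depending on $x$ to the earlier positions depending on $x'$. Hence the partners form a downward closed set with the same labeled dependence graph.\qed
\end{proof}

To prove (c) we split $w$ along a balanced binary tree. For each block we compute a set of positions which spells a reduced word for the block, and the order $\preceq$ on this set. For each letter and each position we also keep a binary counter for the chosen occurrences of the letter up to that position. It suffices to combine two blocks in constant depth.

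Let $u,v$ be their reduced words. Apply Lemma~\ref{lem:prefix} to $\ov u$ and $v$. Partners and bad positions are found by subtracting and comparing counters, and $\preceq$ is known. So in constant depth we obtain $u\equiv u'\ov p$ and $v\equiv pv'$ with $p$ maximal. The word $u'v'$ is reduced, since otherwise some letter would be maximal in $u'$ and minimal in $v'$, and would extend $p$.

The orders inside $u'$ and $v'$ are inherited. For $x$ in $u'$ and $y$ in $v'$, we have $x\preceq y$ if and only if there are dependent positions $x'\succeq x$ in $u'$ and $y'\preceq y$ in $v'$. The number $|p|_a$ is the counter of the last deleted $a$ in $v$, or zero if there is none. So each new counter results from a bounded number of additions and comparisons. All of this has constant depth. At the root we test whether the reduced word is empty. This proves part (c) of Theorem~\ref{thm:cox}.

\subsection{Graphs with small cliques}
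Assume $\omega\leq\log n$. Call a computation \emph{cheap} if it uses space $\Oh(\log n\log\log n)$ and an oracle for the word problems of the links, with queries of length $n\log^{\Oh(1)}n$.

\begin{proposition}\label{prop:cheap}
The word problem of $W$ is cheap.
\end{proposition}

This implies part (b) of Theorem~\ref{thm:cox}. Indeed, $\omega$ can be found by exhaustive search in space $\Oh(\omega\log n)$. If $\omega>\log n/\log\log n$, then (c) gives the bound. Otherwise we answer the queries recursively. The recursion has depth at most $\omega$, so all its inputs have length $n^{\Oh(1)}$, and each level uses space $\Oh(\log n\log\log n)$.

The proof of Proposition~\ref{prop:cheap} has two steps. We first pass to a subgroup without short elements. Then we rewrite the elements of that subgroup into a free product.

A \emph{star word} is a word over one star. Let $\|g\|$ be the least $k$ such that $g$ is a product of $k$ star words, and let $|x,y|=\|x^{-1}y\|$ be the \emph{star distance}. By deleting pairs of cancelling letters, we may take the product of the $k$ star words to be reduced. It follows that every factor of a reduced word for $g$ has star length at most $\|g\|$. The \emph{girth} of a subgroup is the least star length of a non-trivial element.

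The group $W$ acts on walls from the left. Suppose the normal subgroup $N_i\subseteq N_0$ is defined. Let $O,O'$ be $N_i$-orbits of walls whose nodes are dependent, where $O=O'$ is allowed. For a word $h$, list the positions with wall in $O\cup O'$ and replace each by its orbit. Read the result $\theta_{O,O'}(h)$ in the free product of copies of $\Z/2\Z$ generated by the orbits. No swap exchanges two listed positions, so $\theta_{O,O'}(h)$ depends only on $h\in W$. Define
\[
N_{i+1}=\{g\in N_i \mid \theta_{O,O'}(g)=1\text{ for all such }O,O'\}.
\]

\begin{lemma}\label{lem:girth}
$N_i$ is a normal subgroup of girth at least $2^i+3$.
\end{lemma}
\begin{proof}
Let $g=xyz\in N_0$ with $x\in S_a$, $y\in S_b$, $z\in S_c$. From $\pi_b(g)=1$ we get $y=\pi_b(x)^{-1}\pi_b(z)^{-1}$, so $g=x'z'$ with $x'\in S_a$ and $z'\in S_c$. From $\pi_a(g)=1$ we get $x'=\pi_a(z')^{-1}\in S_c$. Hence $g=\pi_c(g)=1$. So $N_0$ has girth at least $4$.

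Write $\theta=\theta_{O,O'}$. For $g\in N_i$ and any $h$ we have $\theta(gh)=\theta(g)\theta(h)$, so $N_{i+1}$ is a subgroup. For $g\in N_{i+1}$ we have $\theta(hg)=\theta(h)$, because $\theta_{h^{-1}O,h^{-1}O'}(g)=1$. As $\theta(hg)=\theta(hgh^{-1})\theta(h)$, the subgroup is normal.

Let $R$ be the girth of $N_i$. If two positions of a reduced word with letter $a$ have walls in the same $N_i$-orbit, then by Lemma~\ref{lem:wall} the factor $f$ between them lies in $N_iS_a\setminus S_a$. Therefore
\begin{equation}\label{eq:far}
\|f\|\geq R-1 .
\end{equation}
Let $1\neq g\in N_{i+1}$ be a reduced product of $k=\|g\|$ star words. Take the last position of star word number $\lceil k/2\rceil$. Its orbit occurs an even number of times, so it occurs at a second position. The factor between the two has star length at most $\lceil k/2\rceil$. Now \eqref{eq:far} gives $k\geq2R-3$.\qed
\end{proof}

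\begin{lemma}\label{lem:short}
Let $k$ be a constant and $k\leq i=\Oh(\log\log n)$. For words $h$ of length $n\log^{\Oh(1)}n$ the following tasks are cheap: to decide $h\in N_{i+1}$, and to find a product of at most $k$ star words in $N_{i+1}h$, no longer than $h$, whenever this coset has an element of star length at most $k$.
\end{lemma}
\begin{proof}
Since $N_j\subseteq\ker\pi_a$, we have $f\in N_jS_a$ if and only if $f\pi_a(f)^{-1}\in N_j$. So a test for $N_j$ tells us which positions have walls in the same $N_j$-orbit. Hence membership in $N_{j+1}$ is decidable in logspace with queries to $N_j$ of at most twice the length. We iterate this $i+1$ times.

Suppose $h\in N_{i+1}h_0$ with $h_0$ reduced and $\|h_0\|\leq k$. Then all $\theta_{O,O'}$ agree on $h$ and $h_0$. By \eqref{eq:far}, the walls of $h_0$ lie in different $N_i$-orbits. These are exactly the orbits which occur an odd number of times in $h$. For two of them with dependent nodes, $O$ precedes $O'$ in $h_0$ if and only if $\theta_{O,O'}(h)=OO'$. So $h$ determines the dependence graph of $h_0$. We compute $\preceq$ from the paths with at most $2\omega$ vertices, and sort by the number of predecessors to obtain $h_0$.

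Then we try all sequences of $k$ stars. For each star in turn we remove the largest prefix over that star. Some sequence exhausts $h_0$ and gives the factorization. For arbitrary $h$ we run the same procedure and check that the result lies in $N_{i+1}h$.\qed
\end{proof}

From now on a \emph{Cayley path} is a path in the Cayley graph of $W$. An edge $\{g,ga\}$ \emph{crosses} the wall $(a,gS_a)$. A wall \emph{separates} $x$ and $y$ if a Cayley path between them crosses it an odd number of times. By Lemma~\ref{lem:wall} this does not depend on the path. Following a product of star words from $x$ to $y$, we see:
\begin{equation}\label{eq:half}
\begin{minipage}{0.85\textwidth}
If $|x,y|\leq2k$, the wall $H$ separates $x$ and $y$, and $z$ lies in the coset of $H$, then $|x,z|\leq k+1$ or $|y,z|\leq k+1$.
\end{minipage}
\end{equation}

Let $Y\subseteq W$ be finite and connected in the Cayley graph, and let $c\in Y$. The graph $Y^{(2)}$ joins points of $Y$ at star distance at most $2$. The \emph{level} of a point is its distance from $c$ in $Y^{(2)}$. Two points of level $r$ belong to the same \emph{cluster} if they are connected in $Y^{(2)}$ through levels at least $r$. The neighbors of a cluster on the level below belong to a single cluster, its parent. So the clusters form a tree \cite{CD}. Each edge of this tree splits $Y$ into two sides. We call it a \emph{cut}, and the union of its two clusters is its \emph{rim}. An edge of $Y^{(2)}$ crosses at most one cut, and then both its ends lie in the rim.

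\begin{lemma}\label{lem:layer}
Every rim has star diameter at most $30$. If $x,y\in Y$ lie on different sides of a cut, then every Cayley path in $W$ from $x$ to $y$ comes within star distance $1$ of its rim.
\end{lemma}
\begin{proof}
Let $x\neq y$ be in $Y$, and let $H_1,\dots,H_k$ be the walls along a reduced word from $x$ to $y$. Each $H_j$ separates $x$ and $y$. Since $Y$ is connected, the coset of $H_j$ contains a point $z_j\in Y$. Consecutive cosets intersect. So $x,z_1,\dots,z_k,y$ is a walk in $Y^{(2)}$, possibly with repetitions. If $x$ and $y$ lie on different sides of a cut, then some $z_j$ is in its rim. Every Cayley path from $x$ to $y$ crosses $H_j$, and the second statement follows.

Now let $x,y$ lie in one cluster of level $r$. Each $H_j$ separates $c$ from $x$ or from $y$, say from $x$. Take a shortest path in $Y^{(2)}$ from $c$ to $x$, and a path from $x$ to $y$ through levels at least $r$. By \eqref{eq:half}, each has a vertex at most one step from $z_j$. The vertex on the first path thus has level at least $r-2$, and $z_j$ is at most $3$ steps from $x$. So the walk stays within $3$ steps of $\{x,y\}$, and $x,y$ are at most $7$ steps apart. Hence clusters have star diameter at most $14$, and rims at most $14+2+14$.\qed
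\end{proof}

\begin{lemma}\label{lem:cores}
There is $\chi=\Oh(\log n)$ with the following property. Given a graph $Z$ with at most $n$ vertices and a positive integer $\Lambda=\Oh(\log n)$, one can compute in space $\Oh(\log n\log\log n)$ a list of $\chi$ families of vertex sets, called \emph{cores}, such that:
\begin{itemize}
\item Every vertex lies in some core.
\item Every core has a center, to which all its vertices are joined inside the core by paths of length at most $\rho=\Oh(\log^2n)$.
\item Different cores of one family have distance at least $\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the random shifts of \cite{MPX}. Let $b=\lceil\log_2 32n\rceil$. With $\Oh(\log n)$ random bits, choose pairwise independent numbers $\delta_c\in\{0,\dots,b\}$ for $c\in Z$ with $\Pr[\delta_c\geq k]=2^{-k}$ for $0\leq k\leq b$. Let $f_c(x)=\Lambda\delta_c-d(c,x)$. The core with center $c$ is
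\[
\{x \mid f_c(x)\geq f_{c'}(x)+\Lambda\text{ for all }c'\neq c\},
\]
provided this set is not empty. It is closed under moving towards $c$ on a shortest path. Taking $c'=x$ shows that its radius is at most $\rho=\Lambda b$. Two cores have distance at least $\Lambda$, because $f_c-f_{c'}$ changes by at most $2$ along an edge.

Fix $x$. Choose an integer $t\geq0$ such that $\mu=\sum_c2^{-t-\lceil d(c,x)/\Lambda\rceil}$ lies in $(1/8,1/4]$. The vertex $x$ lies in a core if $f_c(x)\geq\Lambda(t+1)$ for some $c$ and $f_{c'}(x)<\Lambda t$ for all $c'\neq c$. By pairwise independence this has probability at least
\[
(\mu/2-n2^{-b})(1-\mu)\geq 3/128 .
\]
By \cite{AKS}, $\Oh(\log n)$ random bits produce $\chi=\Oh(\log n)$ families which cover all vertices with positive probability. We take the first bit string for which they do. Only distances up to $\Oh(\log^2n)$ are needed.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:cheap}]
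Let $\Lambda=1000(2\chi+2)$. Choose $i=\Oh(\log\log n)$ with $i\geq100$ such that $N=N_{i+1}$ has girth greater than $1000(\rho+\Lambda)$. If $w\notin N$, then $w\neq1$. So assume $w\in N$.

\smallskip
\emph{Construction.} Let $X=N\{g_0,\dots,g_m\}$. Join two points of $X$ by a \emph{hop} if their star distance is at most $100$, and let $d$ be the distance in hops. The quotient $Z$ of this graph by $N$ has at most $m+1$ vertices. Lemma~\ref{lem:short} computes $Z$, together with a product of at most $100$ star words for each directed edge. Apply Lemma~\ref{lem:cores} to $Z$.

Different points of one $N$-orbit are more than $10(\rho+\Lambda)$ hops apart. So a core of $Z$ lifts to one copy around each preimage of its center. These copies are the cores of $X$, and they again have the three properties of Lemma~\ref{lem:cores}.

For a core $C$ of $X$, let $Y_C$ consist of the points $x\in X$ with $d(x,C)\leq3$ and the Cayley paths which the chosen words trace along the hops between them. Form the cuts of $Y_C$ with respect to the center of $C$. Cuts of different cores count as different. A cut of $Y_C$ is \emph{selected} if its rim contains an \emph{anchor}: a point $x\in X$ with
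\[
d(x,C)\leq2\quad\text{and}\quad d(x,C')\geq4\text{ for all cores $C'$ of earlier families.}
\]
The construction is $N$-invariant. Anchors for different cores are at least two hops apart, so their star distance exceeds $100$.

A Cayley edge \emph{crosses} a cut of $Y_C$ if its ends lie in $Y_C$ and on different sides. Each edge of the path $w$ crosses at most one selected cut. Let $v$ be the sequence of selected cuts crossed by $w$, and let $\hat v$ be the sequence of their $N$-orbits. We read both in free products of copies of $\Z/2\Z$.

Computing $\hat v$ is cheap. It suffices to build $Y_C$ for one lift of each core of $Z$. Relative to the center, its points are products of $\Oh(\rho)$ star words, read along shortest paths in $Z$. By the girth bound, equality and adjacency in $Y_C^{(2)}$ can be tested modulo $N$, using Lemma~\ref{lem:short}. Levels are $\Oh(\rho)$, and clusters are found by undirected reachability. An edge of $w$ is located in a translate of $Y_C$ by its image modulo $N$. It remains to show that $w=1$ if and only if $\hat v=1$.

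\smallskip
\emph{Parity.} Let $K$ be a cut of $Y_C$. Call a Cayley path \emph{admissible} for $K$ if all its vertices within star distance $2$ of the rim lie in $Y_C$. By Lemma~\ref{lem:layer}, an admissible path which leaves $Y_C$ can return only on the same side of $K$. Thus a closed admissible path crosses $K$ an even number of times, and so does an admissible path between two points on the same side. If $K$ is selected, then $w$ is admissible, because the points of $X$ within star distance $2$ of the rim are at most one hop from an anchor.

\smallskip
\emph{If $w=1$, then $\hat v=1$.} Every cut occurs an even number of times in $v$. Between two occurrences of $K$, every other cut $K'$ occurs an even number of times, too. If $K'$ has the same core as $K$, this holds because the rim of $K$ lies on one side of $K'$. Otherwise we close up the subpath by a product of at most $30$ star words. The added part stays within star distance $60$ of an anchor of $K$, and hence at distance more than $10$ from the rim of $K'$. So the closed path is admissible for $K'$, and the added part does not cross $K'$.

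In a non-empty sequence with these two properties, a closest pair of equal symbols is adjacent. Deleting it preserves both properties. Hence $v=1$ and $\hat v=1$.

\smallskip
\emph{Claim.} If $s<t$ and $|g_s,g_t|\geq\Lambda$, then $w$ crosses some selected cut an odd number of times between $g_s$ and $g_t$.

Let $\gamma$ be a Cayley path from $g_s$ to $g_t$ which spells a reduced product of $|g_s,g_t|$ star words. Let $y_j$ be the end of the $j$-th star word, so that $|y_j,y_k|=|j-k|$. The wall $H_j$ of the edge entering $y_j$ separates $g_s$ and $g_t$. So its coset contains a vertex $x_j$ of the path $w$. We have $|x_j,y_j|\leq1$ and $d(x_j,x_k)\leq|j-k|$.

Let $J=\{1000,2000,\dots,1000(2\chi+1)\}$. By the choice of $\Lambda$, each family has at most one core $C$ within $4$ hops of $\{x_j\mid j\in J\}$. Let $p$ and $q$ be the least and the greatest $j\in J$ with $d(x_j,C)\leq4$. We show that $d(x_j,C)\leq1$ for all $j\in J$ with $p<j<q$. Go from $y_p$ to $x_p$, by at most $4$ hops to $C$, by hops inside $C$, by at most $4$ hops to $x_q$, and then to $y_q$. The wall $H_j$ separates $y_p$ and $y_q$. By \eqref{eq:half}, some point of this sequence is within star distance $51$ of $x_j$. The points outside $C$ are within star distance $401$ of $y_p$ or $y_q$, which is too far from $x_j$. So the point lies in $C$.

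Each family therefore has a core at distance $2$, $3$, or $4$ from $x_j$ for at most two $j\in J$. As $|J|>2\chi$, we can fix $j\in J$ such that every core has distance at most $1$ or at least $5$ from $x_j$. Some core contains $x_j$. Among the cores with $d(x_j,C)\leq1$, let $C$ belong to the earliest family.

The points $x^\pm=x_{j\pm40}$ lie in $Y_C$, in different clusters. They satisfy $|g_s,x^-|<j<|g_s,x^+|$. So on the tree path between their clusters there is a cut $K$ whose rim contains a point $z$ with $|g_s,z|\leq j$ and a point $z'$ with $|g_s,z'|>j$. All points of this rim have star distance between $j-30$ and $j+30$ from $g_s$.

Join $y_{j\pm40}$ to $x^\pm$ by star words. Apply Lemma~\ref{lem:layer} to the path from $x^-$ to $x^+$ which uses these two words and the middle part of $\gamma$. This path stays within star distance $42$ of $x_j$, so the rim of $K$ lies within star distance $73$ of $x_j$. Hence $w$ is admissible for $K$.

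Now form a closed path. Follow $\gamma$ from $g_s$ to $y_{j-40}$ and go to $x^-$. Continue inside $Y_C$ to $x^+$. Go to $y_{j+40}$, follow $\gamma$ to $g_t$, and return along $w$. The parts from $g_s$ to $x^-$ and from $x^+$ to $g_t$ have star distance at most $j-39$, resp.\ at least $j+39$, from $g_s$. So they stay at distance at least $9$ from the rim, and the closed path is admissible. The part inside $Y_C$ crosses $K$ an odd number of times, and hence so does the part along $w$. In particular the rim contains a point of $X$. This point is at most one hop from $x_j$, so it is an anchor. The claim is proved.

\smallskip
\emph{If $w\neq1$, then $\hat v\neq1$.} Since $w\in N$, we have $\|w\|\geq\Lambda$. By the claim, $v$ reduces to a non-empty word. Let $K\neq K'$ be adjacent in that word. Between these two occurrences in $v$ every cut appears an even number of times. By the claim, the rims of $K$ and $K'$ have star distance less than $\Lambda$. If $K'=gK$ with $g\in N$, then $\|x^{-1}gx\|<\Lambda+30$ for some $x$ in the rim of $K$. This contradicts the girth bound. So the word stays reduced when we pass to orbits.\qed
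\end{proof}

\begin{remark}\label{rem:hard}
The $\NL$-hardness shown in \cite{Kau} is easy to see here. Take a directed graph on $1,\dots,k$ whose arcs are increasing. Let distinct nodes be dependent if an arc joins them, and let $a_j$ be the generator at $j$. Put $u=a_2\cdots a_{k-1}$ and $r=ua_k\ov u$. The reduced word of $r$ keeps exactly the letters from which $k$ is reachable. By Lemma~\ref{lem:wall}, $a_1ra_1r=1$ if and only if $r\in S_{a_1}$. This holds if and only if $k$ is not reachable from $1$.
\end{remark}

\section{Graph products}
We return to node groups from $\cC$. Each hypothesis of Theorem~\ref{thm:main} puts their word problem in logspace. Every remaining algorithm consists of a bounded number of logspace stages. A stage may ask polynomially many independent questions to the node groups, to the order $\preceq$, and to Theorem~\ref{thm:cox} for graphs of clique number at most $\omega$. We call such an algorithm \emph{efficient}. It satisfies all three bounds of Theorem~\ref{thm:main}.

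The next proof is an algorithmic form of the fact that the kernel of $G\to\prod_\alpha G_\alpha$ depends only on the graph and the cardinalities of the node groups, cf.\ \cite{JS,LP}.

\begin{proposition}\label{prop:wp}
The uniform word problem has an efficient solution.
\end{proposition}
\begin{proof}
Consider the right-angled Coxeter group with nodes $(\alpha,g)$ for $g\in G_\alpha$, in which $(\alpha,g)$ and $(\beta,h)$ are independent if $(\alpha,\beta)\in I$. Its graph has clique number $\omega$. Replace each letter $a_t\in G_\alpha$ of $w$ by $(\alpha,p)(\alpha,pa_t)$, where $p$ is the image of $g_{t-1}$ in $G_\alpha$. Call the result $w'$. The word problems of the node groups tell us which of these pairs are equal. So $w'$ and the finite graph on its letters are computable in logspace.

A swap or a merge in $w$ does not change the element $w'$. If $w$ is reduced and not empty, then so is $w'$. Indeed, $p\neq pa_t$, and between two $\alpha$-letters of $w$ there is a letter of another node depending on $\alpha$. Hence $w=1$ if and only if $w'=1$.\qed
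\end{proof}

\subsection{Normal forms}
\begin{lemma}\label{lem:red}
A reduced word for $w$ can be computed efficiently.
\end{lemma}
\begin{proof}
Two $\alpha$-positions $s,t$ have the same wall if and only if $g_s^{-1}g_t=\pi_\alpha(g_s^{-1}g_t)$. Proposition~\ref{prop:wp} decides this. We list the walls of $w$ by first occurrence and print the values $\val_H(w)\neq1$.

Let $r$ be a reduced word for $w$. By Lemma~\ref{lem:wall} we have printed the letters of $r$. It remains to check the order of dependent letters. Let $H$ precede $H'$ in $r$, with dependent nodes $\alpha$ and $\beta$. Let $r'$ be the part of $r$ before $H'$. If position $t$ of $w$ has wall $H'$, then $g_{t-1}=r'z$ for a word $z$ over $\st(\beta)$. In $r'z$ no letter of $z$ has wall $H$: for $\alpha\neq\beta$ there is no $\alpha$-letter in $z$, and for $\alpha=\beta$ every such letter has wall $H'$. Thus $\val_H(g_{t-1})=\val_H(r')\neq1$, and $H$ occurs in $w$ before $t$.\qed
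\end{proof}

\begin{proposition}\label{prop:geo}
If geodesics (resp.\ shortlex normal forms) are computable in logspace for $\cC$, then they can be computed efficiently in graph products.
\end{proposition}
\begin{proof}
Let $r$ be a reduced word for $g$. In any word for $g$ over the generators, the letters with wall $H$ multiply to $\val_H(g)$. So spelling each letter of $r$ by a geodesic gives a geodesic for $g$. Moreover, in every geodesic for $g$ the letters of each wall spell a geodesic. Then no merge produces $1$. Hence all geodesics arise in this way, up to swaps.

The lexicographically first geodesic always continues with the least available node. Once it has started a letter of $r$, it finishes that letter, because no new node becomes available meanwhile. So we must spell each letter of $r$ in shortlex normal form, and order the letters by repeatedly removing the $\preceq$-minimal position with the least node.

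This order (cf.\ \cite{Sho}) is computable in logspace from $\preceq$. Rank the positions by node, and break ties by position. The \emph{key} of $x$ is the sequence $x_1,x_2,\dots,x$, where $x_1$ has the highest rank among all $y\preceq x$, and $x_{j+1}$ has the highest rank among all $y$ with $x_j\prec y\preceq x$. We claim that the positions are removed in the lexicographic order of their keys.

Let $z$ have the highest rank overall. It is removed only when it is the only minimal position left. So the positions $x\not\succeq z$ come first, then $z$, and then the positions $x\succ z$. In the first group the keys are computed inside the group and begin with a rank below that of $z$. In the last group each key is $z$ followed by the key inside the group. The claim follows by induction. Two keys can be compared with a bounded number of pointers.\qed
\end{proof}

\section{Conjugacy}
A reduced word is \emph{cyclically reduced} if it is not of the form $aua'$ up to swaps, where $a,a'$ belong to one node. We use the following criterion from \cite[Sect.~5]{DK}, which builds on a theorem of Duboc \cite{Dub}.

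\begin{proposition}[\cite{DK}]\label{prop:crit}
Cyclically reduced words $x,y$ are conjugate in $G$ if and only if they use the same set of nodes and the following holds for every component $A$ of this set with respect to dependence. Here $x_A,y_A$ denote the projections to $A$.
\begin{itemize}
\item If $A=\{\alpha\}$, then $x_A$ and $y_A$ are conjugate in $G_\alpha$.
\item If $|A|\geq2$, then $|x|_\alpha=|y|_\alpha$ for all $\alpha\in A$, and $px_Aq\equiv y_A^{|L|}$ for some words $p,q$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{lem:cyc}
A cyclically reduced conjugate of a reduced word $u$ can be computed efficiently.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:prefix} to $u$ and $\ov u$, but also call the $i$-th $\alpha$-position bad if $2i>|u|_\alpha$. The resulting prefix $p$ is disjoint from the suffix $\ov p$. So $u\equiv pv\ov p$, and by maximality $v$ is not of the form $av'a^{-1}$ up to swaps.

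Let $M$ be the set of nodes $\alpha$ for which $v$ has a minimal $\alpha$-position and a different maximal $\alpha$-position. Let $a_\alpha$ and $b_\alpha$ be their letters. For each $\alpha\in M$ delete $a_\alpha$ and replace $b_\alpha$ by the letter $b_\alpha a_\alpha\neq1$. The result is a reduced conjugate of $v$.

Suppose it has a minimal $\beta$-position $s$ and a different maximal $\beta$-position. If $\beta\in M$, then $v$ has a position strictly between $a_\beta$ and $s$ in the order $\preceq$, since $v$ is reduced. That position was not deleted, so $s$ is not minimal. If $\beta\notin M$, then $\beta$ is independent of all nodes of $M$, because all these nodes have maximal positions in $v$. Then $s$ is minimal in $v$, and $\beta\in M$. Both cases are contradictory.\qed
\end{proof}

\begin{lemma}\label{lem:match}
Let the words $x,z$ use the same set $A$ of nodes, where $|A|\geq2$ and $A$ is connected with respect to dependence. It is decidable in logspace whether $pxq\equiv z$ for some $p,q$.
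\end{lemma}
\begin{proof}
For dependent $\alpha\neq\beta$ in $A$, project $x$ and $z$ to the letters of these two nodes. Join $(\alpha,k)$ and $(\beta,l)$ if the projection of $x$ occurs in that of $z$ after exactly $k$ letters of $\alpha$ and $l$ letters of $\beta$. Call $(k_\alpha)_{\alpha\in A}$ a solution if $(\alpha,k_\alpha)$ and $(\beta,k_\beta)$ are joined for all dependent $\alpha\neq\beta$.

A factorization gives the solution $k_\alpha=|p|_\alpha$. Conversely, take a solution. The first $k_\alpha$ positions of each node $\alpha$ form a downward closed set in $z$, and so do the first $k_\alpha+|x|_\alpha$. The difference of the two sets has the same dependence graph as $x$. This gives a factorization.

Since $x$ contains an $\alpha$-letter, $(\alpha,k)$ has at most one neighbor for each $\beta$. So every solution is a connected component of the graph. We check all components by undirected reachability.\qed
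\end{proof}

{\noindent\bf The uniform conjugacy algorithm.}
\begin{enumerate}
\item Reduce both input words (Lemma~\ref{lem:red}).
\item Replace them by cyclically reduced conjugates $x,y$ (Lemma~\ref{lem:cyc}).
\item Reject if $|x|_\alpha\neq|y|_\alpha$ for some $\alpha$. Otherwise compute the components $A$.
\item Test the condition of Proposition~\ref{prop:crit} for each $A$. Use the node group if $|A|=1$, and Lemma~\ref{lem:match} otherwise.
\end{enumerate}
This algorithm is efficient. Together with Propositions~\ref{prop:wp} and~\ref{prop:geo} it completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
The memory needed for the three problems can be bounded in terms of the clique number of the graph instead of its size. For triangle-free graphs the logspace transfer theorem holds uniformly. For any fixed clique number it holds up to a factor $\log\log n$.

Two stronger statements remain open. The first is logspace for every fixed clique number. The stack encoding in Lemma~\ref{lem:phi} needs $F$ to be a forest, and this can fail once the graph has a triangle. The second is $\NL$-completeness for arbitrary graphs. The uniform word problem of right-angled Coxeter groups is $\NL$-hard and lies in $\CL\cap\AC^1$. In particular, it is not $\CL$-complete unless $\CL\subseteq\AC^1$.

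\end{document}
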